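\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}
\title{Minimal non-reconstructible pedigrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{pedigrees, reconstruction, constant population size}
\subjclass[2020]{Primary: 05C60}

\begin{abstract}
Thatte constructed, for every $n>2$, two non-isomorphic pedigrees on $n$
extant individuals with the same proper sub-pedigrees. His examples have
depth $n-2$ and exponentially many vertices. He conjectured that they are
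minimal, and that a pedigree of constant population size $N$ is
determined by its sub-pedigrees of any order greater than $\log N$. We
disprove both conjectures and find the correct values. For $n\geq4$, the
least depth of a counter example is $2$, and the least possible size of
its largest generation is $n+2$. For constant population size $N\geq6$,
sub-pedigrees of order $N-2$ always suffice and those of order $N-3$ do
not. For pedigrees that admit a gender labelling, the exact values are
$n+3$ and $N-3$, provided $n\geq14$ and $N\geq16$. We also find, up to a
constant factor, the least depth of a counter example with any given
order and population size.
\end{abstract}
\maketitle

\section{Introduction}

A {\em pedigree} $\T$ on a set $X_0$ is a finite acyclic directed graph
without isolated vertices, in which all out-degrees are $0$ or $2$ and
$X_0$ is the set of vertices of in-degree $0$. Arcs lead from a
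{\em child} to its two distinct {\em parents}. The members of $X_0$ are
{\em extant}, their number is the {\em order} of $\T$, and the vertices
without parents are {\em founders}. The {\em ancestors} of a vertex are
the vertices that can be reached from it, itself included. As in
\cite{thatte2}, every vertex is thus an ancestor of an extant vertex.
Isomorphisms of pedigrees are required to fix each extant vertex.

In a {\em discrete generation pedigree} of {\em depth} $d$, the vertices
fall into generations $X_0,\ldots,X_d$, where $X_d$ is the set of founders
and the parents of vertices in $X_j$ lie in $X_{j+1}$. Its {\em width} is
$\max_j|X_j|$. It has {\em constant population size} $N$ if $|X_j|=N$ for
all $j$. A pedigree is {\em gendered} if its vertices can be labelled male
and female so that every child has one parent of each kind. As in
\cite{thatte}, such a labelling is only required to exist and is not part
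of the data.

For $Z\subseteq X_0$, the {\em sub-pedigree} $\T(Z)$ is induced by the
ancestors of the members of $Z$.

\begin{defn}
Pedigrees $\T$ and $\U$ on $X_0$ are {\em $r$-hypomorphic} if
$\T(Z)\cong\U(Z)$ for all $Z\subseteq X_0$ of size $r$, and hence for all
smaller $Z$. We call $\T$ {\em $r$-reconstructible} if it is isomorphic to
every pedigree that is $r$-hypomorphic to it. A {\em counter example of
order $n$} is a pair of non-isomorphic, $(n-1)$-hypomorphic pedigrees of
order $n$.
\end{defn}

Steel and Hein \cite{sh} showed that pedigrees need not be
$2$-reconstructible, and asked if some fixed $r$ works for all pedigrees.
Thatte \cite[Theorem~1]{thatte} answered this by giving a counter example
of every order $n>2$. It is built from the even and the odd vertices of
the $n$-cube, and has depth $n-2$ and about $2^{n-1}$ founders. Similar
negative results were later found for phylogenetic networks, by Huber,
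van Iersel, Moulton and Wu \cite{himw} in the rooted case and by
Erd\H{o}s, van Iersel and Jones \cite{eij} in the unrooted case.

Examples of exponential size say little about a population of bounded
size, so two questions remain.

\begin{problem}\label{prob-min}
How small can the depth and the width of a counter example of order $n$
be?
\end{problem}

\begin{problem}\label{prob-const}
What is the least $r$ such that all discrete generation pedigrees of
constant population size $N$ are $r$-reconstructible?
\end{problem}

Conjecture~1 of \cite{thatte} asserts that a counter example has depth at
least $n-2$ and at least $2^{n-1}$ ancestors at that depth. Conjecture~2
of \cite{thatte} asserts that every $r>\log N$ suffices in
Problem~\ref{prob-const}, and it is proved there that $r=N-1$ suffices
for $N>3$. We know of no later improvement on either problem.

Both conjectures are false. We prove that the answers for discrete
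generation pedigrees are exactly the following.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|ll|ll}
 & \multicolumn{2}{c|}{all} & \multicolumn{2}{c}{gendered}\\ \hline
least depth & $2$ & $(n\geq4)$ & $2$ & $(n\geq4)$\\
least width & $n+2$ & $(n\geq4)$ & $n+3$ & $(n\geq14)$\\
least $r$ in Problem~\ref{prob-const} & $N-2$ & $(N\geq6)$ & $N-3$ &
$(N\geq16)$
\end{tabular}
\end{center}

\noindent The examples of depth $2$ have $5n$ vertices. Depth and width
cannot be minimised together for large $n$: for $n\geq4$ and $N\geq n+2$,
the least depth of a counter example of order $n$ and width at most $N$
is
\[
\Theta\Bigl(1+\log\frac{N}{N-n}\Bigr).
\]

Section~\ref{sec-neg} contains the constructions, and
Section~\ref{sec-pos} the matching lower bounds. Section~\ref{sec-gender}
proves the stronger lower bound for gendered pedigrees. The constructions
use two parallel paths with a twist that can be undone wherever the paths
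are cut. This device is familiar from the graphs of Cai, F\"urer and
Immerman \cite{cfi}. The lower bounds start from Whitney's argument on
line graphs \cite{whitney} and from Thatte's observation
\cite[Lemmas~1 and~2]{thatte} that a cycle of matings among the parents of
the extant vertices forces reconstructibility. We carry that observation
upwards through the generations.

\section{Reconstruction of pedigrees}

Write $X_0=\{x_1,x_2,\ldots\}$. An ancestor of $x_i$ is {\em private} to
$x_i$ if it is an ancestor of no other extant vertex. We write $\T-x_i$
for $\T(X_0\setminus\{x_i\})$, which is obtained by deleting all vertices
private to $x_i$. The notation $w\to uv$ means that $u$ and $v$ are the
parents of $w$.

\subsection{Negative results}\label{sec-neg}

To prove $\T-x_i\cong\U-x_i$, it is enough to delete some vertices private
to $x_i$ from each pedigree and to find an isomorphism of the remaining
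directed graphs that fixes the other extant vertices. Such a map restricts
to the ancestors of those vertices.

\begin{thm}\label{thm-two}
For every $n>2$, there is a counter example of order $n$ consisting of
gendered discrete generation pedigrees with depth $2$ and $5n$ vertices.
\end{thm}

\begin{proof}
Let $x_i\to p_iq_i$ for $1\leq i\leq n$. The founders are $c,c'$ and
$a_i,b_i$ for $1\leq i<n$. In both pedigrees, let
\[
p_1,q_1\to ca_1,\qquad p_i\to a_{i-1}a_i,\qquad q_i\to b_{i-1}b_i
\qquad(1<i<n).
\]
Let $p_n,q_n\to c'a_{n-1}$ in $\T$, and $p_n,q_n\to c'b_{n-1}$ in $\U$.
The pairs of vertices that have a common child form a forest, so both
pedigrees are gendered.

When $X_0$ is deleted, the parents of $x_1$ and $x_n$ lie in one connected
component in $\T$, but not in $\U$. Hence $\T\not\cong\U$. Now delete
$x_i,p_i,q_i$ from both pedigrees. If $i=n$, the remaining graphs are
equal. If $i<n$, an isomorphism is given by exchanging $a_l$ with $b_l$
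for $l\geq i$, and $p_l$ with $q_l$ for $l>i$.
\end{proof}

To reduce the width, we build the two paths a piece at a time. Each piece
allows some lines of private ancestors to end, which makes room for a
longer piece.

\begin{thm}\label{thm-narrow}
Let $n\geq4$ and $N\geq n+2$. There are $(n-1)$-hypomorphic discrete
generation pedigrees $\T$ and $\U$, of constant population size $N$ and
depth at most
\[
2\log_2\frac{N}{N-n}+9,
\]
whose sub-pedigrees on $\{x_1,\ldots,x_n\}$ are not isomorphic. These
sub-pedigrees form a counter example of order $n$ and width at most $N$.
If $N\geq n+3$, then $\T$ and $\U$ can be chosen gendered.
\end{thm}

\begin{proof}
Put $s=N-n$ and $Z=\{x_1,\ldots,x_n\}$. Let $\varepsilon=0$ if $s=2$, and
$\varepsilon=1$ otherwise. We work with extant vertices
$x_1,\ldots,x_{N-2}$, and add the last two at the end. Generations are
added one at a time, and names are reused. In a rule such as $a\to za$,
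the name on the left refers to the current top generation, and those on
the right refer to the new one.

For $2\leq k\leq n-1$, a {\em $k$-stage} is a discrete generation pedigree
$\PP$ with $N$ vertices in each generation other than $X_0$, whose top
generation is a disjoint union
\[
\{a,b\}\cup\{y_{k+1},\ldots,y_n\}\cup S,\qquad |S|=k+s-2,
\]
where $S$ is partitioned into {\em blocks} of size $1$ or $2$, and the
following conditions hold.
\begin{enumerate}
\item[(P1)] Each $y_l$ is private to $x_l$.
\item[(P2)] The vertices $a,b,y_{k+1},\ldots,y_n$ belong to $\PP(Z)$ and
are fixed by all its automorphisms.
\item[(P3)] For each $i\leq k$, one can delete some vertices private to
$x_i$, none of them in the top generation, so that the remaining graph has
an automorphism $\sigma_i$ that fixes the other extant vertices, exchanges
$a$ and $b$, fixes each $y_l$, and maps each block onto itself.
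\end{enumerate}

Each new generation will contain a vertex $z$. To {\em fill above $S$ with
$t$ vertices}, where $1\leq t\leq|S|$, we put $t$ further vertices in the
new generation and arrange them in $\lceil t/2\rceil$ disjoint couples,
using $z$ as one partner if $t$ is odd. We then assign a couple to each
block, as the parents of all its members. There are at least
$\lceil t/2\rceil$ blocks, so we can and do use every couple. If $t=0$,
all members of $S$ are instead made children of a specified
{\em default pair}. In either case, the arcs leaving $S$ are preserved by
any map that preserves each block and the default pair, and fixes $z$ and
the $t$ filling vertices.

\head{Construction of a $2$-stage.}
Define $X_1$ by
\[
x_1\to uv,\qquad x_2\to uv',\qquad x_l\to zy_l\quad(3\leq l\leq N-2).
\]
Define $X_2$ by
\[
u\to za,\qquad v,v'\to zb,\qquad y_l\to zy_l\quad(3\leq l\leq n),
\]
and by filling with $s-1$ vertices above the remaining $s-1$ vertices of
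$X_1$, taken as singleton blocks. Both generations have $N$ vertices. Let
$S$ consist of the new $z$ and the filling vertices, as singleton blocks.

Condition (P1) is clear. In $X_1$, the vertex $u$ is the only common
parent of $x_1,x_2$, and $z$ is the only common parent of $x_3,x_4$. In
$X_2$, the vertex $z$ is the only common parent of $u,v$. An automorphism
that fixes a child and one parent fixes the other parent, so (P2) follows.
For $\sigma_1$, delete $x_1,v$, and exchange $u$ with $v'$ and $a$ with
$b$. For $\sigma_2$, delete $x_2,v'$, and exchange $u$ with $v$ and $a$
with $b$.

\head{From a $k$-stage to a $(k+m)$-stage.}
Suppose that $k<n-1$, and put
\[
m=\min\{|S|-1-\varepsilon,\ n-1-k\}\geq1,\qquad
t=|S|-1-m\geq\varepsilon.
\]
Below, $1\leq h\leq m$ and $k+m<l\leq n$. Add a generation by the rules
\[
a\to za,\qquad b\to zb,\qquad y_{k+h}\to p_hq_h,\qquad y_l\to zy_l,
\]
and fill above $S$ with $t$ vertices, the default pair being the new
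$a,b$. Let $S'$ consist of the new $z$ and the filling vertices, as
singleton blocks. Add a second generation by the rules
\[
a\to za_0,\quad b\to zb_0,\quad p_h\to a_{h-1}a_h,\quad
q_h\to b_{h-1}b_h,\quad y_l\to zy_l,
\]
and fill above $S'$ with $t$ vertices, the default pair being $a_m,b_m$.
Each of the two generations has $3+2m+(n-k-m)+t=N$ vertices. In the new
stage, $a_m,b_m$ play the roles of $a,b$. The blocks are the pairs
$\{a_{h-1},b_{h-1}\}$, together with $z$ and the filling vertices as
singletons.

Condition (P1) persists. In each new generation, $z$ is the only common
parent of the preceding $a$ and $b$. So an automorphism of the
sub-pedigree on $Z$ fixes the new vertices named $z,a,b,a_0,b_0,y_l$. It
also preserves each set $\{p_h,q_h\}$. If it fixes $a_{h-1}$ and
$b_{h-1}$, it must therefore fix $p_h,q_h,a_h,b_h$. Induction on $h$ gives
(P2).

For $i\leq k$, extend $\sigma_i$ by exchanging the new $a,b$, all the
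pairs $p_h,q_h$, and all the pairs $a_h,b_h$, including $a_0,b_0$. For
$i=k+g$ with $1\leq g\leq m$, delete $x_i$, all vertices named $y_i$, and
$p_g,q_g$. These are private to $x_i$. Let $\sigma_i$ exchange $p_h$ with
$q_h$ for $h>g$, exchange $a_h$ with $b_h$ for $h\geq g$, and fix all
other vertices. This proves (P3).

\head{Construction of $\T$ and $\U$.}
Repeat this step until an $(n-1)$-stage $\PP$ is reached. Add a last
generation with $a\to za$ and $b\to zb$, filling above $S$ with
$|S|=N-3$ vertices, and let
\[
y_n\to za\ \text{ in }\T,\qquad y_n\to zb\ \text{ in }\U.
\]
By (P2), an isomorphism $\T(Z)\to\U(Z)$ would fix the vertices $a$ and
$y_n$ at the top of $\PP$. They have the same parents in $\T$ but not in
$\U$, so there is no such isomorphism. By (P1), $\T-x_n=\U-x_n$. For
$i<n$, we extend $\sigma_i$ by exchanging the last $a$ and $b$, and obtain
$\T-x_i\cong\U-x_i$. Every set of $n-1$ extant vertices omits a member of
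$Z$, so $\T$ and $\U$ are $(n-1)$-hypomorphic.

Finally, add $x_{N-1}$ and $x_N$ with the same parents as $x_1$. A
sub-pedigree involving them is determined by the one in which they are
replaced by $x_1$. Hence the pedigrees remain $(n-1)$-hypomorphic.

\head{Depth and genders.}
Each step increases $|S|$ by $m$. So $|S|-1-\varepsilon$ doubles in every
step except possibly the last. It starts at $s-1-\varepsilon\geq s/3$ and
stays below $N$. The number of steps is therefore at most
$1+\log_2(3N/s)$, and the depth is at most
$5+2\log_2(3N/s)<2\log_2(N/s)+9$. If $s\geq3$, no default pair is used.
Then the pairs of vertices with a common child form a forest, and the
pedigrees are gendered.
\end{proof}

\begin{example}
For $n=4$ and $N=6$, the five successive sets of rules are
\begin{align*}
&x_1,x_5,x_6\to uv,\quad x_2\to uv',\quad x_3\to zy_3,\quad x_4\to zy_4;\\
&u\to za,\quad v,v'\to zb,\quad y_3\to zy_3,\quad y_4\to zy_4,\quad
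 z\to zw;\\
&a\to za,\quad b\to zb,\quad y_3\to pq,\quad y_4\to zy_4,\quad
 z,w\to ab;\\
&a\to za_0,\ \ b\to zb_0,\ \ p\to a_0a_1,\ \ q\to b_0b_1,\ \
 y_4\to zy_4,\ \ z\to a_1b_1;\\
&a_1\to za,\ \ b_1\to zb,\ \ a_0,b_0\to w_1w_2,\ \ z\to zw_3,\ \
 y_4\to za\text{ or }zb.
\end{align*}
\end{example}

\subsection{A positive result}\label{sec-pos}

Let $\T,\U$ be a counter example of order $n\geq4$, where $\T$ has
discrete generations $X_0,\ldots,X_d$. Any two paths in $\U$ from extant
vertices to a given vertex lie in a sub-pedigree of order two, so they
have the same length. For the same reason, that length is $d$ exactly when
the vertex is a founder. Thus $\U$ has discrete generations
$X_0^*,\ldots,X_d^*$. Fix isomorphisms
\[
\varphi_i:\T-x_i\longrightarrow\U-x_i\qquad(1\leq i\leq n).
\]
Let $\T_j$ and $\U_j$ be the parts of the pedigrees of depth at most $j$.
Let $G_j$ be the multigraph with vertex set $X_j$ and edge set $X_{j-1}$,
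in which each child is an edge joining its parents. Define $G_j^*$
likewise for $\U$.

Our multigraphs have no loops or isolated vertices, and deleting an edge
also deletes any vertex that becomes isolated. An edge is {\em pendant}
if one of its ends is a leaf. For multigraphs with the same edge set,
$G\equiv H$ means that some isomorphism $G\to H$ fixes every edge. We will
often use the fact that an automorphism of a tree that fixes at least two
edges fixes their ends. The first lemma is a form of Whitney's theorem
\cite{whitney}.

\begin{lem}\label{lem-whitney}
Let $G$ and $H$ have the same edge set. Then $G\equiv H$ in each of the
following cases:
\begin{enumerate}
\item[(a)] $G-e\equiv H-e$ for four different edges $e$;
\item[(b)] $G-e\equiv H-e$ for an edge $e$, and some isomorphism $G\to H$
exchanges $e$ with another edge $f$ and fixes all remaining edges.
\end{enumerate}
\end{lem}

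\begin{proof}
For a set $A$ of two or three edges, let $c_G(A)$ be the number of
vertices common to all of them. These numbers determine $G$ up to
$\equiv$. Indeed, they show which edges are parallel, so we may assume
that $G$ is simple. Then a set of at least two edges has a common vertex
if and only if every two or three of them do. The maximal such sets
correspond to the vertices of degree at least two, and all other ends of
edges are leaves.

In case (a), each $A$ omits one of the four edges, so $c_G=c_H$. In case
(b), $c_G(A)=c_H(A)$ is immediate if $e\notin A$ or if $e,f\in A$.
Otherwise, let $A'$ be $A$ with $e$ replaced by $f$. Then
$c_G(A)=c_H(A')=c_G(A')=c_H(A)$.
\end{proof}

\begin{lem}\label{lem-glue}
If $\varphi_i$ is defined on all of $X_j$, then no isomorphism
$\T_j\to\U_j$ agrees with $\varphi_i$ on $X_j$.
\end{lem}

\begin{proof}
Otherwise $\varphi_i(X_j)=X_j^*$, so $\T-x_i$ and $\U-x_i$ contain all
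vertices of depth at least $j$. Using $\varphi_i$ on these vertices and
the given isomorphism on the others, we obtain $\T\cong\U$.
\end{proof}

\begin{defn}
A {\em frame} $(Y,I)$ at depth $j$ consists of a set $Y\subseteq X_j$,
identified with a subset of $X_j^*$, and a set
$I\subseteq\{1,\ldots,n\}$ in which each index $i$ is of one of two kinds.
\begin{itemize}
\item {\em Live}: $x_i$ has exactly one private ancestor $y_i$ in $X_j$,
it lies in $Y$, and $\varphi_i$ fixes $Y\setminus\{y_i\}$ pointwise.
Moreover, some isomorphism $\psi_i:\T_j\to\U_j$ fixes $y_i$ and agrees
with $\varphi_i$ on $X_j\setminus\{y_i\}$. We also call the vertex $y_i$
live.
\item {\em Switching}: $\varphi_i$ is defined on all of $Y$ and acts on it
as a transposition.
\end{itemize}
We require that any two of these transpositions are equal or disjoint, and
that none moves two live vertices. Thus $Y$ is partitioned as follows. A
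{\em cell} is a live vertex together with the vertex, if any, with which
it is transposed. A {\em free pair} is a transposed pair of vertices that
are not live. The remaining vertices are {\em neutral}.
\end{defn}

For example, $X_0$ with all indices is a frame at depth $0$ in which every
index is live. Note that a live vertex $y_i$ is also the only vertex of
$X_j^*$ private to $x_i$ in $\U$. The members of $Y$ are edges of
$G_{j+1}$, and we keep the above terms when we regard them as edges.

\begin{lem}\label{lem-frame}
Let $(Y,I)$ be a frame at depth $j$ whose cells contain at least four
vertices in all. Then $j<d$, and the subgraphs of $G_{j+1}$ and
$G_{j+1}^*$ with edge set $Y$ are equivalent under $\equiv$. Identify them
by any isomorphism fixing every edge, and call the resulting graph $F$.
\begin{enumerate}
\item If $i$ is live, then $\varphi_i$ does not map the set of ends of
$y_i$ onto itself.
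\item Every edge in a cell is a bridge of $F$.
\item Let $K$ be a component of $F$ that is a tree with at least four
edges, and let $i\in I$.
\begin{enumerate}
\item If $i$ is switching and moves an edge of $K$, then $\varphi_i$ acts
on $V(K)$ by transposing two leaves with a common neighbour.
\item If $i$ is live and $y_i$ is a non-pendant edge of $K$, then $y_i$
meets a pendant edge at a vertex of degree two, and $\varphi_i$ acts on
$V(K)$ by transposing the ends of that pendant edge.
\item If $i$ is live and $y_i$ is a pendant edge of $K$, then $\varphi_i$
fixes every vertex of $K$ other than the leaf of $y_i$.
\item In all other cases, $\varphi_i$ fixes $V(K)$ pointwise.
\end{enumerate}
\item Let $i$ be live. Suppose that one end $\ell$ of $y_i$ has no other
child in $\T$ or in $\U$, and that $\varphi_i$ fixes the other end. Then
$\ell$ is the only vertex of $X_{j+1}$ private to $x_i$, and some
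isomorphism $\T_{j+1}\to\U_{j+1}$ fixes $\ell$ and agrees with $\varphi_i$
on $X_{j+1}\setminus\{\ell\}$.
\end{enumerate}
\end{lem}

\begin{proof}
A live index gives $\T_j\cong\U_j$, so $j<d$. There are four live indices
or there is a cell of size two, so Lemma~\ref{lem-whitney} applies to the
two subgraphs.

(1) Otherwise $\varphi_i$ is defined on all of $X_{j+1}$, and maps the
parents of each $w\in X_j$ onto the parents of $\psi_i(w)$. So it extends
$\psi_i$ to an isomorphism $\T_{j+1}\to\U_{j+1}$, contrary to
Lemma~\ref{lem-glue}.

(2) If a live edge $y_i$ lies on a cycle, then $\varphi_i$ fixes each edge
of the path formed by the rest of the cycle. It therefore preserves the
set of ends of this path, contrary to (1). The second edge of a cell is
the image of the live edge under an automorphism of $F$.

(3) In case (a), at least two edges of $K$ are fixed, so $K$ is mapped
onto itself and its fixed edges are fixed pointwise. They form a subtree
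containing all edges but two. One of the two exchanged edges meets this
subtree, so both do, at the same vertex, and their other ends are leaves.
In case (b), $K-y_i$ has two components, each fixed edge by edge. By (1),
one of them is a single edge whose ends are exchanged. The other has at
least two edges, so it is fixed pointwise. In cases (c) and (d), every
edge of the tree $K-y_i$, respectively $K$, is fixed.

(4) The vertex $\ell$ is private to $x_i$ in both pedigrees, and
$\varphi_i$ is defined on the rest of $X_{j+1}$. After setting
$\ell\mapsto\ell$, it maps the parents of each $w\in X_j$ onto those of
$\psi_i(w)$, and so extends $\psi_i$ as required.
\end{proof}

Let $K$ be as in part (3). Call the leaf of a live pendant edge of $K$ a
{\em candidate}. By parts (3) and (4), a candidate that has no second
child in either pedigree can serve as a live vertex at depth $j+1$.

\begin{lem}\label{lem-tree}
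Suppose that the edges of $K$ include $f$ free pairs and at most one
neutral edge. The transpositions of $V(K)$ in Lemma~\ref{lem-frame}(3) are
pairwise equal or disjoint, and none moves two candidates. Partition
$V(K)$ into cells, free pairs and neutral vertices by treating the
candidates as live.
\begin{enumerate}
\item If there is no neutral edge, then $V(K)$ has $f$ free pairs and one
neutral vertex.
\item Otherwise, $V(K)$ has either $f$ free pairs and two neutral
vertices, or $f+1$ free pairs and one neutral vertex.
\end{enumerate}
\end{lem}

\begin{proof}
By (3a), each cell of size two and each free pair consists of two adjacent
pendant edges, whose leaves again form a cell or a free pair,
respectively. By (3b), each non-pendant live edge forms a {\em leg} with a
pendant edge. This pendant edge meets no other edge. So it belongs to only
one leg, and it is either a cell of size one or neutral. Its two ends form
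a cell in the first case and a new free pair in the second. Each remaining
non-neutral edge is live and pendant, and its leaf is a cell of size one.

The vertex sets just listed are disjoint. Their total size is the number
of non-neutral edges, plus one if there is a new free pair. The result
follows from $|V(K)|=|E(K)|+1$.
\end{proof}

\begin{thm}\label{thm-lower}
Let $\T$ be a discrete generation pedigree of order $n\geq4$, depth $d$
and width at most $N$. If $\T$ is not $(n-1)$-reconstructible, then
\[
d\geq2,\qquad N\geq n+2,\qquad d\geq\log_{12}\frac{N}{N-n}.
\]
\end{thm}

\begin{proof}
Lemma~\ref{lem-frame} at depth $0$ shows that $G_1\equiv G_1^*$, whence
$d\geq2$, and that $G_1$ is a forest.

Suppose that $N\leq n+1$. Then $G_1$ is a tree on $n+1$ vertices. By
Lemma~\ref{lem-tree}, $X_1$ with all indices is a frame consisting of
cells and one neutral vertex. By Lemma~\ref{lem-frame}(2), at most one
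edge of $G_2$ is not a bridge. Hence $G_2$ is a forest with $n+1$ edges,
and $|X_2|\geq n+2$, a contradiction.

For the last inequality, we show by induction that at each depth
$j\leq d$ there is a frame $(Y,I)$ consisting of cells only, with
\[
|Y|\geq N-t,\qquad\text{where }t=12^j(N-n).
\]
This holds for $j=0$. Suppose it holds for some $j<d$. If $|Y|\leq3$, then
$N\leq t+3\leq12t$, and the empty frame will do at depth $j+1$.

Otherwise $F$ is a forest with at least $N-t$ edges and at most $N$
vertices, so it has at most $t$ components. Those with at least four edges
contain at least $N-4t$ edges in all. By Lemma~\ref{lem-tree}, their
vertex sets contain cells of total size at least $N-4t$. Since
$|X_j^*|=|X_j|\leq N$, each pedigree has at most $t$ vertices of depth $j$
outside $Y$. Together these have at most $4t$ parents. Discard every new
cell that contains such a parent, losing at most $8t$ vertices. The
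remaining candidates have no second child. By Lemma~\ref{lem-frame}(3)
and (4), the remaining cells, with the indices that give rise to them,
form a frame at depth $j+1$ with at least $N-12t$ vertices.

At depth $d$ no index is live, because $\T\not\cong\U$. So the frame there
is empty, and $N\leq12^d(N-n)$.
\end{proof}

Theorems~\ref{thm-two}, \ref{thm-narrow} and \ref{thm-lower} together
answer Problem~\ref{prob-min}.

\begin{cor}\label{cor-min}
Among discrete generation counter examples of order $n\geq4$, the least
depth is $2$ and the least width is $n+2$. For $N\geq n+2$, the least
depth $d$ among those of width at most $N$ satisfies
\[
\max\Bigl\{2,\ \log_{12}\frac{N}{N-n}\Bigr\}\leq d\leq
2\log_2\frac{N}{N-n}+9.
\]
\end{cor}

\begin{cor}\label{cor-const}
Let $N\geq6$. All discrete generation pedigrees of constant population
size $N$ are $(N-2)$-reconstructible, and some are not
$(N-3)$-reconstructible.
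\end{cor}

\begin{proof}
Let $\T$ be such a pedigree, and let $\U$ be $(N-2)$-hypomorphic to it.
Theorem~\ref{thm-lower}, applied to the sub-pedigrees of order $N-1$,
shows that $\T$ and $\U$ are $(N-1)$-hypomorphic. Applied to $\T$ itself,
it gives $\T\cong\U$. For the second assertion, take $n=N-2$ in
Theorem~\ref{thm-narrow}.
\end{proof}

\section{Reconstruction of gendered pedigrees}\label{sec-gender}

A discrete generation pedigree is gendered exactly when all the graphs
$G_j$ are bipartite. For $N=n+2$, the default pairs in
Theorem~\ref{thm-narrow} create odd cycles. We now show that odd cycles
cannot be avoided at this width.

\begin{thm}\label{thm-gender}
Every gendered discrete generation pedigree of order $n\geq14$ and width
at most $n+2$ is $(n-1)$-reconstructible.
\end{thm}

\begin{proof}
Suppose that such a pedigree $\T$ belongs to a counter example, and keep
the notation of Section~\ref{sec-pos}. Call a depth $j$ {\em good} if
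$|X_j|=n+2$ and $X_j$ with all indices is a frame having either
\begin{enumerate}
\item[(A)] two neutral vertices and at most one free pair, or
\item[(B)] one neutral vertex and at most two free pairs.
\end{enumerate}
Lemmas~\ref{lem-frame} and \ref{lem-tree} give the following criterion.
\begin{itemize}
\item[$(*)$] Suppose that $G_{j+1}\equiv G_{j+1}^*$, and that $G_{j+1}$
has a spanning tree with $n+1$ edges which, with all indices, form a frame
with one neutral member and at most one free pair. If every edge outside
the tree is parallel to a tree edge that is not live, then $j+1$ is good.
\end{itemize}
We show that a good depth is always followed by another, and that depth
$1$ or $2$ is good. Since $\T$ is finite, this is a contradiction.

\head{A good depth is followed by another.}
Let $j$ be good. By Lemma~\ref{lem-frame}, $j<d$, we may write
$G=G_{j+1}=G_{j+1}^*$, and all edges in cells are bridges. We claim that
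the edges of a free pair $\{a,b\}$ are bridges too. Let $\varphi_i$
transpose $a$ and $b$. It induces an automorphism of $G$ fixing all other
edges.

The edges $a,b$ are not parallel. Otherwise $\varphi_i$ would preserve the
set of ends of every edge. Its restriction to $X_{j+1}$ would then extend
$\psi_l$, for any live $l$, to an isomorphism $\T_{j+1}\to\U_{j+1}$,
contrary to Lemma~\ref{lem-glue}. It follows that a cycle through one of
$a,b$ contains the other. For if it contained $a$ alone, then $\varphi_i$
would fix its other edges and so preserve the set of ends of $a$.

Let $C$ be a cycle through $a$ and $b$. Its length is even and greater
than two, and $\varphi_i$ acts on it as a non-trivial symmetry fixing all
edges but two. So $C$ has length four, and $\varphi_i$ reverses its other
two edges $c,c'$. These are not bridges, so they are the two neutral edges
in case (A), and a second free pair in case (B). Any further edge meeting
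$C$ is fixed by $\varphi_i$, and so is parallel to $c$ or $c'$. This is
impossible in case (A), where all further edges are bridges. It is
impossible in case (B), where a cycle through one of $c,c'$ contains both.
Thus $C$ is a component of $G$. At most one of the other $n-2$ edges is
outside the cells, so these edges form a forest with at least $n-1$
vertices. Then $|X_{j+1}|\geq n+3$, a contradiction. This proves the
claim.

As $G$ has $n+2$ edges and at most $n+2$ vertices, it has a cycle. Hence
(A) holds, and the only cycle consists of the two neutral edges. Deleting
one of them leaves a forest with $n+1$ edges, which must be a spanning
tree. By $(*)$, $j+1$ is good.

\head{Depth $1$ or $2$ is good.}
Identify $G_1$ with $G_1^*$. It is a forest with $n$ edges, so it has one
or two components. If it is connected, then, as in
Theorem~\ref{thm-lower}, $X_1$ consists of cells and one neutral vertex
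and $G_2$ is a forest with $n+1$ edges. So $2$ is good by $(*)$. If there
are two components with at least four edges each, then $1$ is good by
Lemma~\ref{lem-tree}.

It remains to consider components $K$ and $L$, where $L$ has at most three
edges. Then $V(K)$ consists of cells and one neutral vertex $z$. Also
$G_2$ has $n+2$ edges, and so has a cycle. If $L$ has at least two edges,
the maps $\varphi_i$ for the edges $x_i$ of $K$ fix $V(L)$ pointwise.

\head{Case 1: $L=K_{1,3}$.}
For an edge $x_i$ of $L$, the map $\varphi_i$ fixes $L-x_i$ pointwise. By
Lemma~\ref{lem-frame}(4), the leaves of $L$ are live. Its centre is
neutral, so $1$ is good.

\head{Case 2: $L$ is a path with vertices $v,u,u',v'$.}
In the same way, $v$ and $v'$ are live. Let $x_1$ be the middle edge. By
Lemma~\ref{lem-frame}(1), $\varphi_1$ reverses at least one end edge. If
it reverses just one, then $1$ is good. If it reverses both, apply
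Lemma~\ref{lem-frame} to the frame $(X_1,\{2,\ldots,n\})$. Then
$G_2\equiv G_2^*$, and all edges other than $z,u,u'$ are bridges. But
$\varphi_1$ induces an automorphism of $G_2$ taking $v,v'$ to $u,u'$. So
$G_2$ has no cycle, a contradiction.

\head{Case 3: $L$ has two edges, $x_1\to uv$ and $x_2\to uv'$.}
The frame $(X_1,\{3,\ldots,n\})$ shows that $G_2\equiv G_2^*$, and that
cycles of $G_2$ use only the edges $z,u,v,v'$. Either $\varphi_1$ fixes
$u$ and $v'$, in which case $1$ is live at depth $1$, or it exchanges
them. If $u$ and $v'$ are parallel in $G_2$, then exchanging them is an
automorphism of $\T-x_1$, and we choose $\varphi_1$ to fix them. The same
statements hold, and we make the same choice, for $\varphi_2$ and $u,v$.

If both indices are live, then $1$ is good. Suppose that only one is live,
say $2$. Then $X_1\setminus\{v\}$ with all indices is a frame in which
$\{u,v'\}$ is a cell, so $G_2-v$ is a forest, hence a spanning tree. The
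frame $(X_1,\{2,\ldots,n\})$ shows that $v'$ is a bridge of $G_2$. As
cycles are even, $v$ is parallel to $z$ or to $u$, and $(*)$ applies.

Suppose that both maps exchange. Then $u$ is parallel to neither $v$ nor
$v'$. If $z$ were parallel to one of $u,v,v'$, the two maps would make it
parallel to all three, so it is parallel to none. In a cycle of length
four, $\varphi_1$ would force $z$ to be opposite to $v$, and $\varphi_2$
would force it to be opposite to $v'$. So the only cycle consists of $v$
and $v'$, and $G_2-v$ is a spanning tree. Both $\varphi_1$ and $\varphi_2$
act on its vertices as the unique automorphism that exchanges the edges
$u,v'$ and fixes the others. We may therefore treat index $2$ as a copy of
index $1$, and $(*)$ applies with the free pair $\{u,v'\}$.

\head{Case 4: $L$ is a single edge, $x_1\to pq$.}
The frame $(V(K),\{2,\ldots,n\})$ has at least
$\lceil(n-1)/2\rceil\geq7$ live indices. For four of them, the maps
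$\varphi_i$ agree on $p,q$. After renaming $p,q$ in $\U$ if necessary,
Lemma~\ref{lem-whitney}(a) gives $G_2\equiv G_2^*$, and we identify $\T_2$
with $\U_2$. By Lemma~\ref{lem-frame}, $F=G_2-p-q$ is a forest with $n$
edges. The map $\varphi_1$ fixes each of these edges. Each $\varphi_i$
with $i\geq2$ permutes the edges $p,q$, and so preserves the set $W$ of
their ends.

Suppose first that $F$ is connected. Then $\varphi_1$ fixes $V(F)$
pointwise. By Lemma~\ref{lem-glue}, $X_2$ contains one more vertex $w$,
and index $1$ is live at depth $2$ with live vertex $w$. Apply
Lemma~\ref{lem-tree} to $F$. Each $\varphi_i$ with $i\geq2$ acts as
described there and fixes $w$, unless $y_i$ is a live pendant edge whose
leaf $\ell$ lies in $W$. In that event $\varphi_i$ permutes $X_2$, and by
Lemma~\ref{lem-frame}(1) and (3c) it is the transposition $(\ell\ w)$. No
transposition arising from another index shares exactly one vertex with
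$(\ell\ w)$. For their product would be a $3$-cycle moving $w$. Having odd
order, it would preserve the set of ends of each of $p$ and $q$, although
one of these two-element sets contains $w$. Hence the only effect is that
the cell $\{w,\ell\}$ replaces $\{w\}$ and $\{\ell\}$. So $2$ is good.

Suppose now that $F$ is disconnected. Then it has two components, and
$V(F)=X_2$. By Lemma~\ref{lem-glue}, $\varphi_1$ is not the identity on
$X_2$. So one component is a single edge $e$ with ends $a,b$, the other is
a tree $K'$ with $n-1$ edges, and $\varphi_1$ acts on $X_2$ as $(a\ b)$.
Moreover,
\begin{equation}\label{eq-pq}
(a\ b)\text{ does not permute the sets of ends of $p$ and $q$,}
\end{equation}
since it would otherwise extend to an automorphism of $\T_2$, again
contrary to Lemma~\ref{lem-glue}. By Lemma~\ref{lem-frame}(3a), no
switching index moves $e$, so $e$ is live or $e=z$. Also, no candidate of
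$K'$ lies in $W$. For if the leaf of $y_i$ did, then $\varphi_i$ would
permute $X_2$, preserving $\{a,b\}$ and fixing the other vertices of $K'$.
It would thus fix both ends of $y_i$, contrary to
Lemma~\ref{lem-frame}(1).

Let $e$ be live, say $e=y_2$. Then $\varphi_2$ fixes $V(K')$ pointwise. By
Lemma~\ref{lem-frame}(1), at most one of $a,b$ lies in $W$, and by
\eqref{eq-pq} one does, say $a$. Every $\varphi_i$ with $i\geq2$ preserves
$W$, and so fixes $a$. Thus $b$ is live and $\{a,b\}$ is a cell. The tree
$K'$ has one neutral edge, so $2$ is good by Lemma~\ref{lem-tree}.

Finally, let $e=z$. Then $V(K')$ consists of cells and one neutral vertex.
Since $W$ is preserved and contains no candidate, each $\varphi_i$ with
$i\geq2$ fixes $W\cap V(K')$ pointwise. By \eqref{eq-pq}, it cannot
exchange $a$ and $b$. So $\{a,b\}$ is a free pair, and $2$ is good.
\end{proof}

\begin{cor}
For $n\geq14$, the least width of a gendered discrete generation counter
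example of order $n$ is $n+3$. For $N\geq16$, all gendered discrete
generation pedigrees of constant population size $N$ are
$(N-3)$-reconstructible, and some are not $(N-4)$-reconstructible.
\end{cor}

\begin{proof}
The examples are those of Theorem~\ref{thm-narrow} with $N=n+3$. The lower
bound on the width is Theorem~\ref{thm-gender}. For reconstructibility,
apply that theorem to the sub-pedigrees of orders $N-2$, $N-1$ and $N$ in
turn, as in Corollary~\ref{cor-const}.
\end{proof}

\begin{rem}
We have not tried to lower the bound $n\geq14$ or to optimise the
constants in the logarithmic bounds of Corollary~\ref{cor-min}.
Theorem~\ref{thm-two} shows that the least number of vertices in a counter
example of order $n$ is $\Theta(n)$, but we do not know its exact value.
\end{rem}

\end{document}
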